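\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb{Z}}\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}\newcommand{\C}{\mathbb{C}}\newcommand{\PP}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}\newcommand{\cR}{\mathcal{R}}\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}\newcommand{\cL}{\mathcal{L}}\newcommand{\cM}{\mathcal{M}}
\newcommand{\bk}{\boldsymbol{k}}\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sing}{\operatorname{Sing}}\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\proofend}{\hfill$\Box$\bigskip}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{problem}[lemma]{Problem}

\begin{document}
\title{Real Singular Surfaces in Pencils on Arbitrary Three-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

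\begin{abstract}
Let $L$ be an ample line bundle on a normal real projective three-fold with a smooth real point. The number of singular surfaces in a generic pencil in $|dL|$ is a cubic polynomial in $d$. We construct real pencils in which only $o(d)$ of these surfaces are non-real. This applies, in particular, to the multiples of any three-dimensional Newton polytope. On a variety of any dimension $n\ge2$, we obtain pencils with $O(d^{n-2})$ non-real singular members.
\end{abstract}
\keywords{Discriminants, real singular surfaces, patchworking, real Lefschetz pencils}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Main goal}
A generic pencil of surfaces of degree $d$ in $\PP^3$ has $4(d-1)^3$ singular members. Markwig, Markwig and Shustin \cite{MMS} proved by tropical methods that $\frac32d^3+O(d^2)$ of them can be real. For surfaces with Newton polytope $d\Delta$ they obtained $\frac32\alpha(\Delta)^3d^3+o(d^3)$ real singular members out of $4\Vol_\Z(\Delta)d^3+O(d^2)$. Here $\alpha(\Delta)$ is the size of the largest dilated unimodular simplex contained in $\Delta$.

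The bound for $\PP^n$ was raised to $2(d-1)^n$ in \cite{MMSS}. That paper also presents constructions, due to Kharlamov and to Bertrand, of pencils of plane curves with only real singular members. Sinichkin \cite{Si} obtained $\alpha_nd^n+O(d^{n-1})$ for $\PP^n$, with a recursion that gives $\alpha_3=\frac52$. On an arbitrary real projective manifold with real points, a random real pencil has on average only of the order of $d^{n/2}$ real singular members \cite{An}.

Our goal is to study the maximal real count with no toric assumption on the ambient variety.

\smallskip
{\bf Question:} {\it Given a real projective variety $X$ and an ample line bundle $L$, how many of the singular members of a generic real pencil in $|dL|$ can be real?}

\subsection{Main results}
Let $X$ be normal, of dimension $n$, with a smooth real point. Denote by $N_\C(d)$ the number of members of a generic pencil in $|dL|$ that are singular at a smooth point of $X$. Denote by $N_\R(d)$ the maximal number of real ones among them in a generic real pencil. Our main result (Theorem \ref{t-three} in Section \ref{sec-real}) is that, for every such three-fold,
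$$N_\R(d)=N_\C(d)-o(d)\ .$$
Thus the coefficients of $d^3$, $d^2$ and $d$ in the complex count are all attained over $\R$. For a smooth three-fold this reads
$$N_\R(d)=4L^3\,d^3+3K_XL^2\,d^2+2c_2(X)L\,d+o(d)\ .$$
For any lattice polytope, smooth or not, the bound of \cite{MMS} is replaced by $\deg\Sing(d\Delta)-o(d)$ (Corollary \ref{c-toric}).

In any dimension $n\ge2$ we prove that $N_\R(d)=N_\C(d)-O(d^{n-2})$ (Theorem \ref{t-all}). So on a surface the number of non-real singular curves can be kept bounded. We do not prove the equality $N_\R(d)=N_\C(d)$ in general. Section \ref{sec-exact} establishes it for products of curves and projective spaces.

The proofs combine two ingredients. The first (Section \ref{sec-pw}) is a patchworking construction in the spirit of Viro \cite{Vi}, with arbitrary sections in place of coordinates. It is organized by a lexicographic order, as are the lattice paths in \cite{MMS,Si}. It reduces the count to counts on complete intersections, and those of codimension $k$ enter $O(d^k)$ times. The second ingredient (Section \ref{sec-curves}) makes the contribution of curves real. It relies on a theorem of Scheiderer \cite{Sch} and on the method of Gunning and Narasimhan \cite{GN} for killing periods. In a three-fold, the contribution of surfaces is then made almost real by choosing them fibered over suitable plane curves.

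\section{Preliminaries}
\subsection{General setting}
Throughout, $X$ is a normal, geometrically irreducible real projective variety of dimension $n$ with a smooth real point. All line bundles and sections are real. We write line bundles additively and identify them with their first Chern classes. The class of a section $s$ is denoted by $[s]$. If $X$ is singular, $c(\Omega_X)$ is the total Chern class of the extension of the cotangent bundle to the Nash blow-up, and intersection numbers are computed there.

Let $L$ be ample and $d$ large. Let $\Sing(dL)\subset|dL|$ be the closure of the set of divisors that are singular at a point of the smooth locus $X_{\rm sm}$. For generic $F,G\in H^0(dL)$, the points of $\Sing(dL)$ in the pencil spanned by $F,G$ correspond bijectively to the critical points of $F/G$ on $X_{\rm sm}\setminus\{FG=0\}$. These critical points are non-degenerate, and their number is (see \cite{Pi})
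\begin{equation}\label{e-deg}
N_\C(d)=\int_X\frac{c(\Omega_X)}{(1-dL)^2}\ .
\end{equation}
Real non-degenerate critical points survive small perturbations. Hence any real pair $F,G$, generic or not, has at most $N_\R(d)$ of them.

\subsection{Systems and their defects}
A \emph{system} on $X$ is a finite list $\cS$ of pairs $(s_i,c_i)$, each consisting of a section and an integer \emph{weight}, such that $\sum c_i[s_i]=0$. We write $+$ for the concatenation of lists. Sections of weight zero are called \emph{equations}, and the others are called \emph{poles}. Put $\varphi_\cS=\prod_{c_i\ne0} s_i^{c_i}$.

Consider the manifold of smooth real points of $X$ at which the equations vanish with independent differentials and no pole vanishes. Let $r(\cS)$ be the number of non-degenerate critical points of $\log|\varphi_\cS|$ on this manifold. In dimension zero, every point counts. Put
$$e(\cS)=\int_Xc(\Omega_X)\prod_{c_i=0}[s_i]\prod_i\frac1{1-[s_i]}\ ,\qquad\delta(\cS)=e(\cS)-r(\cS)\ .$$
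We call $\delta(\cS)$ the \emph{defect}. By (\ref{e-deg}), for any $F,G\in H^0(dL)$,
$$N_\C(d)-N_\R(d)\le\delta\big((F,1)+(G,-1)\big)\ .$$

We have $\delta(\cS)\le e(\cS)$, and $e(\cS)$ does not depend on the values of the non-zero weights. If there are more than $n$ equations, or if they have no common zero, then $e=r=0$. If the equations cut out transversally a subvariety $Y\subset X_{\rm sm}$, then by adjunction $e(\cS)$ can be computed on $Y$. In particular, the defect vanishes if $Y$ consists of finitely many real points at which no pole vanishes.

\subsection{Split differentials}
Call a real meromorphic differential on a smooth real curve \emph{split} if all its zeros and poles are real and simple. Suppose that $Y$ above is a curve on which the poles of $\cS$ have simple, distinct zeros. Then $e(\cS)$ is the number of zeros of $d\log\varphi_\cS$ on $Y$, and $\delta(\cS)=0$ if this differential is split.

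Splitness is preserved by small perturbations of the curve, the poles and the differential. It is also preserved by the following two operations, each of which creates a single new zero, necessarily real:
\begin{itemize}
\item[(S1)] adding a pole with a small residue at a real point that is neither a zero nor a pole;
\item[(S2)] replacing a pole by two close real poles whose residues are fixed non-zero numbers adding up to the old residue.
\end{itemize}
By Rolle's theorem we also have:
\begin{itemize}
\item[(S3)] a real differential on $\PP^1$ with simple real poles is split if the poles with positive residue lie in an arc containing no other pole.
\end{itemize}

\section{A lexicographic patchworking construction}\label{sec-pw}
\subsection{The elementary step}

\begin{lemma}\label{l-step}
Let $s=uv+\eps w$, where $[w]=[u]+[v]$, and let $\cR$ be a list independent of $\eps$.
\begin{enumerate}
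\item[(i)] If $u$ is an equation in $\cR$ and $\eps>0$, then $\delta(\cR+(s,c))=\delta(\cR+(w,c))$.
\item[(ii)] Let $\cS=\cR+(s,c)+(u,b)$, where the last entry is omitted if $b=0$. Suppose that $b+c\ne0$, and put
$$\cS'=\cR+(v,c)+(u,b+c),\qquad\cS''=\cR+(u,0)+(w,b+c)+(v,-b)\ .$$
Then $\delta(\cS)\le\delta(\cS')+\delta(\cS'')$ for all sufficiently small $\eps>0$.
\end{enumerate}
\end{lemma}

{\bf Proof.} Claim (i) is clear. For (ii), write $x=[u]$, $y=[v]$, $h=x+y$. The equality $e(\cS)=e(\cS')+e(\cS'')$ follows, in the cases $bc\ne0$, $c=0$ and $b=0$ respectively, from the identities
\begin{align*}
\tfrac1{(1-x)(1-h)}&=\tfrac1{(1-x)(1-y)}+\tfrac x{(1-x)(1-y)(1-h)}\ ,\\
\tfrac h{(1-x)(1-h)}&=\tfrac y{(1-x)(1-y)}+\tfrac x{(1-x)(1-y)(1-h)}\ ,\\
\tfrac1{1-h}&=\tfrac1{(1-x)(1-y)}+\tfrac{xy}{(1-x)(1-y)(1-h)}\ .
\end{align*}

We show that $r(\cS)\ge r(\cS')+r(\cS'')$. At a point counted by $r(\cS')$ we have $u\ne0$. There $s/u$ is a small perturbation of $v$, and the point persists.

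Near a point counted by $r(\cS'')$, trivialize the line bundles and restrict to the manifold defined by the equations of $\cR$. If $b\ne0$, then $vw\ne0$, and we substitute $uv/w=\eps t$. This gives
$$\log|\varphi_\cS|=\text{const}+c\log|1+t|+b\log|t|+\log|\varphi_{\cS''}|\ .$$
As $\eps\to0$, the last term tends to its restriction to $\{u=0\}$. For $c\ne0$, the function of $t$ has the non-degenerate critical point $t=-b/(b+c)\ne0,-1$. For $c=0$, the equation $s=0$ reads $t=-1$.

If $b=0$, substitute $u=\sqrt\eps\,t_1$ and $v/w=\sqrt\eps\,t_2$. The function of $t$ is then replaced by $c\log|1+t_1t_2|$, which has a non-degenerate critical point at the origin.

In all cases the implicit function theorem provides a point counted by $r(\cS)$. The points obtained have distinct limits as $\eps\to0$.
\proofend

\subsection{Towers}
A \emph{flag} is a sequence $\cF=(s_0,\dots,s_n)$ of sections of the same class $[\cF]$. For $0\le k\le n$, put
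$$\cF(k,c)=(s_0,0)+\dots+(s_{k-1},0)+(s_k,c)\ .$$

\begin{lemma}\label{l-tower}
Let $\cF_1,\dots,\cF_p$ be flags and $a_1,\dots,a_p$ positive integers. Consider finitely many systems $\cR+(Q,c)$, with $c\ne0$, in which $Q$ is an unknown section of class $\sum a_i[\cF_i]$. Then $Q$ can be chosen so that, for each of them,
$$\delta(\cR+(Q,c))\le\sum_{k_1+\dots+k_p\le n}\mu_{\bk}\cdot\delta\Big(\cR+\sum_i\cF_i(k_i,ca_i)\Big),\qquad0\le\mu_{\bk}\le n!\prod_ia_i^{k_i}\ .$$
\end{lemma}

{\bf Proof.} {\it Step 1.} Regard the members of the flags as variables, in the order $s_{1,0},\dots,s_{1,n},s_{2,0},\dots,s_{p,n}$. Consider the monomials that have degree $a_i$ in the variables of $\cF_i$ for all $i$. A \emph{word} is an initial segment of the exponent vector of such a monomial.

For a word $\alpha$ of full length put $Q_\alpha=1$. For a shorter word, let $z=s_{i,k}$ be the next variable, and let $l=l(\alpha)$ be the part of $a_i$ not used by $\alpha$. Put
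$$Q_\alpha^l=Q_{\alpha l},\qquad Q_\alpha^q=zQ_\alpha^{q+1}+\eps_{\alpha q}Q_{\alpha q}\quad(0\le q<l),\qquad Q_\alpha=Q^0_\alpha\ .$$
Here $\alpha q$ is $\alpha$ followed by $q$, and $Q_{\alpha q}=0$ if $k=n$ and $q<l$. Let $Q$ be the section attached to the empty word.

Order the parameters $\eps_{\alpha q}$ first by the length of $\alpha$ and then lexicographically. In this order, apply Lemma \ref{l-step}, with $s=Q_\alpha^q$ and $u=z$, to all systems obtained so far that contain $Q^q_\alpha$. The resulting systems depend only on later parameters. So, provided that the hypothesis $b+c\ne0$ always holds, we can fix the parameters in the reverse order and make all the inequalities valid. Systems with more than $n$ equations are discarded.

\smallskip
{\it Step 2.} We verify the hypothesis. All new weights are proportional to $c$, so we compute them for $c=1$. When the turn of a variable $z$ of $\cF_i$ comes, a system contains entries $(Q_{\alpha_1},c_1),\dots,(Q_{\alpha_m},c_m)$ with $\alpha_1<\dots<\alpha_m$. Put $l_\nu=l(\alpha_\nu)$ and
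$$S_\nu=c_1+\dots+c_\nu,\qquad B_\nu=c_1l_1+\dots+c_\nu l_\nu,\qquad B_0=0\ .$$
If all $l_\nu$ vanish, the variable is skipped. Otherwise we claim that
\begin{equation}\label{e-inv}
S_\nu>0\ \text{ for all }\nu,\quad S_m=1,\quad B_\nu>0\ \text{ if }l_1+\dots+l_\nu>0,\quad B_m=a_i\ .
\end{equation}
This holds at the start. Assume it for $z$.

As long as we have always passed to $\cS'$, the step for $Q^q_{\alpha_\nu}$ has $b=B_{\nu-1}+qc_\nu\ge0$. The number $b+c_\nu$ is a convex combination of $B_{\nu-1}\ge0$ and $B_\nu>0$, with a positive coefficient of $B_\nu$. Hence $b+c_\nu>0$, as required.

If we pass to $\cS'$ at all steps for $z$, then $z$ ends as a pole of weight $a_i$, and the remaining variables of $\cF_i$ are skipped. For the first variable of $\cF_{i+1}$ we get $B_\nu=a_{i+1}S_\nu$, so (\ref{e-inv}) holds.

Suppose that we pass to $\cS''$ at the step for $Q^q_{\alpha_\nu}$. Then $z$ becomes an equation, and the remaining steps for $z$ are of type (i). The new words are, in increasing order,
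$$\alpha_\mu l_\mu\ \ (\mu<\nu),\qquad\alpha_\nu q,\qquad\alpha_\nu(q+1),\qquad\alpha_\mu0\ \ (\mu>\nu)\ .$$
The two middle ones have weights $b+c_\nu$ and $-b$, and the others keep their weights. The new sums $S$ are the old ones together with $S_\nu+b>0$. The new sums $B$ are
$$0,\ \dots,\ 0,\ (b+c_\nu)(l_\nu-q),\ B_\nu,\ \dots,\ B_m\ .$$
So (\ref{e-inv}) holds for the next variable. If $z=s_{i,n}$, this system has more than $n$ equations and is discarded.

\smallskip
{\it Step 3.} At the end, all the sections $Q_\alpha$ in a system equal $1$. If one of them is an equation, the defect is zero. Otherwise they can be deleted, and there remains $\cR+\sum\cF_i(k_i,ca_i)$ for some $\bk$. After $j$ passages to $\cS''$ there are $j+1$ words. Hence there are at most $(j+1)a_i$ ways of making the next such passage at a given variable of $\cF_i$. This bounds $\mu_{\bk}$.
\proofend

We call $Q$ a \emph{tower} on the flags $\cF_i$ with \emph{exponents} $a_i$. If finitely many systems involve several unknown sections, we apply the lemma to one section after another and choose the towers in the reverse order. The systems left at the end are called \emph{terminal}. The \emph{multiplicity} of a terminal system is the product of the corresponding numbers $\mu_{\bk}$.

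\section{Real critical points on curves}\label{sec-curves}
In this section, $Y$ is a smooth geometrically connected real projective curve of genus $g$ with $Y(\R)\ne\emptyset$. The components of $Y(\R)$ are called ovals. We use three known facts.
\begin{itemize}
\item (Scheiderer \cite[Section 2]{Sch}.) Every line bundle on $Y$ of sufficiently large degree has a section whose zeros are all real and simple. After a perturbation they avoid any given finite set.
\item (Mergelyan--Bishop \cite{Bi}.) Let $\Sigma\subset Y(\C)$ be compact and nowhere dense, with connected complement. Every continuous function on $\Sigma$ is a uniform limit of rational functions whose only pole is a given point outside $\Sigma$.
\item (Abel--Jacobi.) Suppose that a real divisor involves more than $2g-2$ distinct real points. Then every nearby real divisor class is obtained by moving these points slightly.
\end{itemize}

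\subsection{Functions with only real critical points}

\begin{lemma}\label{l-curve}
Let $I\subset Y(\R)$ be an open arc. There is a real rational function $h$ on $Y$ such that
\begin{enumerate}
\item[(i)] its poles are simple, lie in $I$, and there are more than $2g$ of them;
\item[(ii)] its critical points are real and non-degenerate, and at most two of them on each oval lie outside $I$.
\end{enumerate}
Given a finite set $Z$ of further real points, one can perturb $h$ so that it acquires simple poles at $Z$, and all new critical points are real, non-degenerate and close to $Z$.
\end{lemma}

{\bf Proof.} {\it Step 1.} Let $O$ be the oval containing $I$. We first find a split differential $\omega_0$ that has two zeros on each other oval, and whose remaining zeros and poles lie in $I$.

The divisor of a real differential has even degree on each oval. So it can be deformed through real divisors to the sum of two points on each other oval and a divisor supported in $I$. This changes its class by an element of the identity component of $\Pic^0(Y)(\R)$. That component is generated by differences of points of $I$, so we can restore the class by a divisor supported in $I$.

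To make the divisor simple, first multiply the differential by a function with more than $2g-2$ simple poles and with all its zeros and poles at new points of $I$. For instance, take a large constant plus a function with simple poles in $I$. Then separate the multiple points, and restore the class by moving these poles.

\smallskip
{\it Step 2.} Next we make all periods imaginary. The quotient of $Y(\C)$ by the conjugation is a surface with boundary, of Euler characteristic $1-g$. It contains a connected graph that has each oval other than $O$ as a loop, and whose complement is a collar of $O$. Let $\Sigma\subset Y(\C)$ be the preimage of this graph. Its complement is an annulus containing $O$.

Choose a spanning tree of the graph. The preimages $\gamma_1,\dots,\gamma_g$ of the fundamental cycles form a basis of the conjugation-invariant part of $H_1(Y,\Q)$. Each $\gamma_i$ contains the preimage $\beta_i$ of an edge that belongs to no other fundamental cycle. A split differential has real residues, so all its periods are imaginary if and only if its integrals over the $\gamma_i$, which are real, vanish.

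There are continuous functions $\psi_i^\pm$ on $\Sigma$, commuting with the conjugation and supported inside $\beta_i$, such that $\pm\int_{\gamma_i}e^{\psi_i^\pm}\omega_0>0$. Indeed, on a non-real arc the factor $e^\psi$ can have any argument and modulus. On an oval it can be any positive function, and $\omega_0$ changes sign there.

Approximate $\psi_i^\pm$ by rational functions with a pole at a point of $I$, and average them with their conjugates. Then split this pole into many simple ones, which is possible since divisors of large degree are non-special. We obtain real approximations $f_i^\pm\in H^0(\mathcal O(\Pi))$, where $\Pi\subset I$ is a reduced non-special divisor disjoint from the divisor of $\omega_0$. For $\bt\in[0,1]^g$ put $f_{\bt}=\sum((1-t_i)f_i^-+t_if_i^+)$. The integral of $e^{f_{\bt}}\omega_0$ over $\gamma_i$ is negative for $t_i=0$ and positive for $t_i=1$.

Shift $\Pi$ along $I$ by a small amount $\theta$, and extend $f_{\bt}$ to an analytic family $f_{\bt,\theta}$ with poles in the shifted divisor. For large $M$, the function $1+f_{\bt,\theta}/M$ has one real zero near each pole and no other zero. These zeros move with speed $1+O(1/M)$ as $\theta$ varies. Hence, for distinct small $\theta_1,\dots,\theta_M$, the differentials
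$$\omega_{\bt}=\omega_0\prod_{j=1}^M\Big(1+\frac{f_{\bt,\theta_j}}M\Big)$$
are split. On $\Sigma$ they are uniformly close to $e^{f_{\bt}}\omega_0$. By the Poincar\'e--Miranda theorem, one of them, say $\omega$, has only imaginary periods.

\smallskip
{\it Step 3.} A differential with simple poles, real residues and imaginary periods exists for any poles and residues of sum zero. It is unique and depends continuously on these data. By (S1), we may therefore assume that $\omega$ has more than $2g$ poles with negative residue, all poles being in $I$.

Perturb the residues to rational numbers. Then move the poles so that a multiple of the residue divisor becomes principal. This is possible because torsion classes are dense in $\Pic^0(Y)(\R)$. By uniqueness, a positive multiple of $\omega$ is now $d\log h$ for a real rational function $h$. Finally, split each multiple zero or pole of $h$ into simple real ones, keeping the divisor principal. By Rolle's theorem the new critical points are real and non-degenerate. This proves (i) and (ii).

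The polar divisor of $h$ is very ample and non-special. So we can perturb $h$ to have no critical point in $Z$, and then add a small function that has poles only at $Z$ and at the poles of $h$, with prescribed residues at $Z$. In a local coordinate $t$ centered at $z\in Z$, the two new critical points satisfy $h'(z)t^2\approx\rho$, where $\rho$ is the residue. They are real for one of the two signs of $\rho$.
\proofend

Together with Scheiderer's theorem, this gives the following.

\begin{corollary}\label{c-curve}
Every real divisor class on $Y$ of sufficiently large degree contains the polar divisor of a real function whose poles are real and simple, and whose critical points are real and non-degenerate.
\end{corollary}

All fibers of such a function over large real values consist of distinct real points.

\subsection{Auxiliary plane curves}

\begin{lemma}\label{l-plane}
Let $D\subset\PP^2$ be a reduced curve, each irreducible component of which is real and has infinitely many real points. Let $U\subset\R\PP^2\setminus D$ be open and non-empty, and let $\eps>0$. Then there exist $K\ge1$, real forms $P,f$ of degree $K$, and a product $\lambda=\ell_1\cdots\ell_K$ of real linear forms vanishing at a common real point $o$, such that the curve $C=\{P=0\}$ is smooth, $o\notin C$, and
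\begin{enumerate}
\item[(i)] $C$ meets $D$ transversally in at least $K\deg D-\eps K$ real points;
\item[(ii)] $C$ meets $\{\lambda=0\}$ in $K^2$ distinct points of $U$, at which $f\ne0$;
\item[(iii)] $f/\lambda$ has $3K(K-1)$ real non-degenerate critical points on $C$, of which at most $\eps K$ lie outside $U$.
\end{enumerate}
\end{lemma}

By the Riemann--Hurwitz formula, (iii) accounts for all critical points of $f/\lambda$ on $C$.

{\bf Proof.} {\it Step 1.} Fix a general real line $\{\ell=0\}$ meeting $U$, and an equation $P_D$ of $D$. Let $k$ be large, with $k-1-\deg D$ even. In this proof, $O(1)$ means bounded independently of $k$.

On the normalization of $D$, apply Scheiderer's theorem to $\mathcal O(k-1)$ twisted down by the conductor. The resulting section descends to $D$ and extends to a form $w$ of degree $k-1$. All but $O(1)$ of the zeros of $w$ on $D$ are real and simple. Let $u$ be a general form of degree $k$ that has $k$ distinct zeros on $\{\ell=0\}\cap U$. Let $v$ be a general positive form of degree $k-1-\deg D$. Put
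$$P_\circ=u+M\ell w+M'\ell P_Dv,\qquad1\ll M\ll M'\ .$$
The smooth curve $C_\circ=\{P_\circ=0\}$ meets $\{\ell=0\}$ in $k$ points of $U$. It meets $D$ transversally in $k\deg D-O(1)$ real points. Its real part is a small perturbation of the real part of $\{\ell P_D=0\}$, and near each singular point of the latter it is the real part of a Milnor fiber. Hence $C_\circ$ has $O(1)$ ovals.

\smallskip
{\it Step 2.} Take a real point $o\in\{\ell=0\}\setminus C_\circ$. Let $J$ be a small interval of real lines through $o$ around $\{\ell=0\}$, each meeting $C_\circ$ in $k$ distinct points of $U$. Apply Lemma \ref{l-curve} to an arc of $C_\circ$ swept out by these lines. Choose $K=km$ distinct lines $\{\ell_i=0\}$ of $J$ whose union contains the poles of $h$. Perturb $h$ so that it has poles at all $kK$ points of $C_\circ$ on these lines.

Then $h=f/\lambda$ on $C_\circ$, for a form $f$ of degree $K$. This function has $k(k-3)+2kK$ critical points. All are real and non-degenerate, and only $O(1)$ of them lie outside $U$.

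\smallskip
{\it Step 3.} It remains to raise the degree of the curve from $k$ to $K$. Choose disjoint subintervals $J_1,\dots,J_m\subset J$ whose lines avoid the poles and the critical points of $h$. Let $w_j$ be a product of the equations of $jk$ distinct lines of $J_j$. Put
$$P_0=\eps_0w_0=1,\qquad P_j=P_\circ P_{j-1}+\eps_jw_j,\qquad1\gg|\eps_1|\gg\dots\gg|\eps_m|>0\ .$$
For $j\ge2$, the curve $\{P_j=0\}$ is obtained from $C_\circ\cup\{P_{j-1}=0\}$ by smoothing its $(j-1)k^2$ nodes. These nodes are the zeros of $w_{j-1}$ on $C_\circ$.

At such a node $q$, use the affine local coordinates $x=P_\circ$ and $t=f/\lambda-h(q)$. To leading order, the new curve is
$$\alpha x^2+\beta xt+\eps_jw_j(q)=0,\qquad\beta\ne0,\quad\alpha=\eps_{j-2}w_{j-2}(q)+O(\eps_{j-1})\ .$$
The function $t$ has two critical points on it near $q$, and they are real if $\eps_j\eps_{j-2}w_jw_{j-2}>0$ at $q$. The form $w_jw_{j-2}$ has even degree and has a constant sign on the lines of $J_{j-1}$. So one choice of the sign of $\eps_j$ serves all the nodes.

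Put $P=P_m$. Each pole of $h$, each critical point of $h$, and each real transversal point of $C_\circ\cap D$ gives $m$ such points on $C$. The total number of real critical points is
$$m\big(k(k-3)+2kK\big)+m(m-1)k^2=3K(K-1)\ .$$
The numbers of exceptions in (i) and (iii) are $m\cdot O(1)=K\cdot O(1)/k$, which is at most $\eps K$ for large $k$.
\proofend

\section{Real singular hypersurfaces in real pencils}\label{sec-real}

\begin{theorem}\label{t-three}
Let $X$ be a normal, geometrically irreducible real projective three-fold with a smooth real point, and let $L$ be an ample real line bundle on $X$. Then $N_\R(d)=N_\C(d)-o(d)$ as $d\to\infty$.
\end{theorem}

\begin{theorem}\label{t-all}
Under the same hypotheses in any dimension $n\ge2$, we have $N_\R(d)=N_\C(d)-O(d^{n-2})$.
\end{theorem}

Toric varieties are normal, and all critical points of a generic pencil lie in the big torus. Denoting by $\Sing(d\Delta)$ the discriminant of polynomials with Newton polytope $d\Delta$, we obtain the following.

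\begin{corollary}\label{c-toric}
For any three-dimensional convex lattice polytope $\Delta$, there are generic real pencils of surfaces with Newton polytope $d\Delta$ that contain $\deg\Sing(d\Delta)-o(d)$ real surfaces with a singularity in $(\R^*)^3$.
\end{corollary}

Sections \ref{sec-data} and \ref{sec-layers} are common to both theorems. Theorem \ref{t-all} is proved in Section \ref{sec-all}, and Theorem \ref{t-three} in Sections \ref{sec-three}--\ref{sec-main}.

\subsection{The choice of initial data}\label{sec-data}
Let $A$ be a very ample multiple of $L$. By normality and Bertini's theorem, there are $f_1,\dots,f_{n-1}\in H^0(A)$ cutting out transversally a connected curve $Y_0\subset X_{\rm sm}$ with real points. For large $i$, choose $x_0\in H^0(iA)$ that has only real simple zeros on $Y_0$ and has an ordinary node at a smooth real point outside $Y_0$. For $1\le\nu\le n-1$, let $x_\nu$ be a product of $i$ general sections close to $f_\nu$. Write $iA=\kappa L$.

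The common zeros of $x_0,\dots,x_{n-1}$ are real and transversal. This remains true after a small generic perturbation, which we make. Let $\widetilde X$ be the blow-up of these points, and let $E=\{\xi=0\}$ be the exceptional divisor. We get a morphism
$$\pi:\widetilde X\to\PP^{n-1},\qquad\zeta=\pi^*\mathcal O(1)=\kappa L-E,\qquad\zeta^n=0\ ,$$
which maps each component of $E$ isomorphically onto $\PP^{n-1}$. Sections and flags pulled back by $\pi$ are called \emph{vertical}. Fix a general real fiber $Y$. It is a smooth connected curve in the smooth locus, it meets $E$ transversally in real points, and it embeds into $X$.

We now fix the residue of $d$ modulo $\kappa$; there are finitely many cases. For a large multiple $j$ of $\kappa$, Corollary \ref{c-curve} gives $R,R'\in H^0(X,jL)$ such that $d\log(R/R')$ is split on $Y$. For a large $t\equiv d\bmod\kappa$, choose $T\in H^0(X,tL)$ and $T'\in H^0(X,(t+\kappa)L)$ with real simple zeros on $Y$. We take $t$ so large that $t'L$ is very ample for all $t'\ge t$.

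Complete $R,T,R',T'$ to flags starting with these sections. These four flags and their members are called \emph{horizontal}. Perturb all their members generically, so that in particular they have no zeros on $E$. By (S1), for a large integer $N$ the differential
\begin{equation}\label{e-fiber}
N\,d\log(R/R')+d\log(T\xi/T')
\end{equation}
is split on $Y$. It makes sense on the fibers of $\pi$, because $\zeta$ is trivial on them. Let $U\subset\R\PP^{n-1}$ be a neighborhood of $\pi(Y)$ over which the fibers keep all these properties.

\subsection{The main system and the layer systems}\label{sec-layers}
Write $d=\kappa p+Nj+t$. We look for $F,G\in H^0(\widetilde X,dL)=H^0(X,dL)$ in the form
\begin{align*}
F&=\eps_0F_0+\xi\big(\eps_1F_1+\xi(\dots+\xi F_p)\big)\ ,\\
G&=\eps'_0G_0+\xi\big(\eps'_1G_1+\xi(\dots+\xi G_{p-1})\big)\ ,
\end{align*}
where $F_l$ and $G_l$ are towers of class $dL-lE$. Each of them is built on vertical flags, to be specified later, whose exponents give the class $l\zeta$, and on the following additional flags:
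\begin{itemize}
\item for $F_p$, the flags of $R$ and $T$, with exponents $N$ and $1$;
\item for $G_{p-1}$, the flags of $R'$ and $T'$, with exponents $N$ and $1$;
\item for the others, one flag of class $(d-\kappa l)L$ whose members have no zeros on $E$, with exponent $1$.
\end{itemize}

Apply Lemma \ref{l-step}(ii) with $u=\xi$ repeatedly to $(F,1)+(G,-1)$, always continuing with $\cS'$. After $i$ steps for $F$ and $i'$ steps for $G$, the weight of $\xi$ is $b=i-i'$. We let $(i,i')$ follow the lattice path
\begin{multline}\label{e-path}
(0,0)\to\dots\to(p-2,0)\to\dots\to(p-2,p-3)\\ \to(p-1,p-3)\to(p-1,p-2)\to(p,p-2)\to(p,p-1)\ .
\end{multline}
The weight of $\xi$ is positive after each step, so the lemma applies. The systems $\cS''$ split off at the steps for $F$ and for $G$ are, respectively,
\begin{align*}
&(\xi,0)+(F_i,b+1)+(F_{i+1},-b)+(G_{i'},-1)\ ,\\
&(\xi,0)+(G_{i'},b-1)+(G_{i'+1},-b)+(F_i,1)\ .
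\end{align*}
For the first step, the classes involved restrict to $E$ independently of $d$, so the defect is $O(1)$. The other systems are called \emph{layer systems}. In each of them, the three towers have non-zero weights with sum zero. At the end of the path there remains the \emph{main system}
$$\cM=(F_p,1)+(G_{p-1},-1)+(\xi,1)\ .$$

The numbers $e((F,1)+(G,-1))$ computed on $X$ and on $\widetilde X$ differ by a constant, since $L$ is trivial near $E$. Also, $F/G$ has at most one non-degenerate critical point on each component of $E$. Choosing the towers first and the parameters $\eps_l,\eps'_l$ afterwards, we obtain
\begin{equation}\label{e-total}
N_\C(d)-N_\R(d)\le\delta(\cM)+\sum_{\text{layer systems}}\delta(\cS)+O(1)\ .
\end{equation}

\begin{lemma}\label{l-easy}
\begin{enumerate}
\item[(i)] Suppose that each tower in a layer system has at most one vertical flag, and that these flags consist of linear forms in general position. Then all its terminal systems have defect at most $0$.
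\item[(ii)] A terminal system of $\cM$ has defect at most $0$ if it has at least $n$ vertical equations, or if it has $n-1$ vertical equations that meet transversally in $\PP^{n-1}$ in points of $U$ at which no vertical pole vanishes.
\end{enumerate}
\end{lemma}

{\bf Proof.} (i) The additional flags have no zeros on $E$ and can be ignored. On each component of $E$, a terminal system consists of a linear subspace $\PP^q$ with two or three hyperplanes as poles. Its number $e$ is the coefficient of $h^q$ in $(1-h)^{q-1}$ or $(1-h)^{q-2}$, respectively. This is $1$ for a point and for a line with three poles, and $0$ otherwise. In the first two cases the point to be counted is unique, and hence real.

(ii) In the first case $e=0$, because $\zeta^n=0$. In the second case the vertical equations cut out fibers over $U$. If there is no horizontal equation, we get the split differential (\ref{e-fiber}) on them. If there is one, it is $R$, $R'$, $T$ or $T'$, and it cuts out real points. If there are more, the system has more than $n$ equations.
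\proofend

\subsection{Proof of Theorem \ref{t-all}}\label{sec-all}
Take four flags of general real linear forms on $\PP^{n-1}$. After a projective transformation, all points at which $n-1$ of these forms vanish lie in $U$. Use the first two flags alternately for $F_1,\dots,F_p$, and the other two alternately for $G_1,\dots,G_{p-1}$.

By Lemma \ref{l-easy}, a positive contribution to (\ref{e-total}) comes only from the term $O(1)$ and from terminal systems of $\cM$ with at most $n-2$ vertical equations. Their number and their defects are bounded. Their multiplicities are $O(d^{n-2})$ by Lemma \ref{l-tower}.
\proofend

\subsection{Vertical flags for a three-fold}\label{sec-three}
From now on $n=3$. A \emph{stratum} is $\widetilde X$, or the zero set of one or two horizontal sections. For a stratum $Z$, let $\Gamma_Z$ be the closure of the set of its smooth points at which $\pi|_Z$ has rank at most $1$. Thus $\Gamma_Z=Z$ if $Z$ is a curve.

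\begin{lemma}\label{l-branch}
The data of Section \ref{sec-data} can be chosen so that each $\Gamma_Z$ is a geometrically irreducible curve with infinitely many real points, which $\pi$ maps birationally onto a plane curve $D_Z$, and
\begin{equation}\label{e-port}
\deg D_Z=\int_Z\frac{c(\Omega_Z)\,\zeta}{(1-\zeta)^3}\ .
\end{equation}
\end{lemma}

{\bf Proof.} For $Z=\widetilde X$, the node of $x_0$ gives a real arc of $\Gamma_Z$ that survives small perturbations. For each other stratum, pick its own real point outside $Y\cup E$ at which $\pi$ is a submersion. Since $j$ and $t$ are large, we can prescribe the $2$-jets of the horizontal sections at these points without changing their restrictions to $Y$. We make each stratum pass smoothly through its point, with a simple tangency to the fiber of $\pi$ if it is a surface. This again gives stable real arcs.

Now perturb $x_0,x_1,x_2$ and the horizontal sections generically. The strata are irreducible by Bertini's theorem. The curve $\Gamma_Z$ is the locus where the $1$-jets of $x_0,x_1,x_2$ on $Z$ are dependent. This is an irreducible condition at each point. The conditions at two distinct points are independent, as $\kappa$ is large. So the variety of nets with two distinct marked points on $\Gamma_Z$ is irreducible, which implies that the generic $\Gamma_Z$ is geometrically irreducible.

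Birationality holds because a generic pencil on a generic hyperplane section of $Z$ has distinct critical values. Formula (\ref{e-port}) is the Porteous formula for $\pi^*\Omega_{\PP^2}\to\Omega_Z$. Indeed, by Kleiman's transversality theorem \cite{Kl}, the degeneracy locus is reduced and has no component over the singular locus. It avoids $E$, along which $\pi$ is a submersion.
\proofend

Put $D=\bigcup D_Z$, and replace $U$ by $U\setminus D$. All data chosen so far are now fixed. Let $\eps>0$, and apply Lemma \ref{l-plane}. Its conclusions (i)--(iii) are open conditions. So we may assume that $C$ avoids any given finite subset of $D$. We may also move the lines $\{\ell_i=0\}$ into general position, keeping their mutual intersection points close to $o$. Introduce the following vertical flags.
\begin{itemize}
\item $\cC=(P,\lambda+\eta f,f,f)$, with a small $\eta>0$.
\item $\Lambda_1,\dots,\Lambda_K$, flags of linear forms. The flag $\Lambda_i$ starts with $\ell_i$, its second member defines a general line passing close to $o$, and the others are general.
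\item $\cL$, a flag of general linear forms.
\item Two \emph{extra} flags of general linear forms, whose first members are close to $\ell_1$.
\end{itemize}
For each flag $\cF=(s_0,s_1,s_2,s_3)$ in the first three items, define its \emph{twin}
$$\cF^*=\big(s_0+\theta(s_1+\theta s_2),\ s_1+2\theta s_2,\ s_2,\ s_3\big)\ ,$$
where $\theta>0$ is small and is chosen last. Note that
\begin{equation}\label{e-twin}
s_0^*=\theta(s_1+\theta s_2)\ \text{ on }\{s_0=0\},\qquad s_0=-\theta(s_1+\theta s_2)\ \text{ on }\{s_0^*=0\}\ .
\end{equation}
Denote by $C^*$ the curve defined by the first member of $\cC^*$.

Write $p=Ka+a_0$ with $2\le a_0\le K+1$. We distribute the vertical flags as follows.
\begin{itemize}
\item $F_p$ gets $\cC$ with exponent $a$ and the first extra flag with exponent $a_0$.
\item $G_{p-1}$ gets $\cC^*$ with exponent $a$ and the second extra flag with exponent $a_0-1$.
\item $F_{p-1}$ gets all the $\Lambda_i$, and $G_{p-2}$ gets all the $\Lambda_i^*$, with exponents $a$ or $a+1$.
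\item $F_{p-2},F_{p-3},\dots,F_1$ get alternately $\cL$ and a further general linear flag.
\item $G_{p-3},G_{p-4},\dots,G_1$ get alternately $\cL^*$ and one more general linear flag.
\end{itemize}

Consider a terminal system with exactly two vertical equations. By Lemma \ref{l-plane}(ii) and (\ref{e-twin}), they meet transversally in $\PP^2$ in real points at which no vertical pole vanishes. If one of them comes from $\cC$ or $\cC^*$, these points are close to $C\cap\{\lambda=0\}$, and so lie in $U$.

\subsection{Contribution of the layer systems}

\begin{lemma}\label{l-layer}
For fixed $\eps$, the sum of the defects of the layer systems is bounded above as $d\to\infty$.
\end{lemma}

{\bf Proof.} The proof of Lemma \ref{l-easy}(i) applies to all layer systems except the last four. It only needs the poles on lines and points to be distinct and transversal, and for $\cL,\cL^*$ this follows from (\ref{e-twin}). By (\ref{e-path}), the towers of the last four systems are built on
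$$(\cL,\cL^*,\Lambda),\qquad(\cL^*,\Lambda,\Lambda^*),\qquad(\Lambda,\Lambda^*,\cC),\qquad(\Lambda^*,\cC,\cC^*)\ ,$$
and on flags with bounded exponents. The weights of these towers do not depend on $d$. We work on one component $\PP^2$ of $E$.

Terminal systems with no equation from the listed flags have bounded multiplicity and bounded defect. Those of dimension zero have defect zero, as observed above. It remains to show that the differential is split on the curve defined by the first member of a listed flag.

First consider two towers with opposite weights, built on unstarred flags, with the same exponent for all $\Lambda_i$.
\begin{itemize}
\item For the pair $(\cC,\Lambda)$, the differential on $C$ is a multiple of $d\log(1+\eta f/\lambda)$. It is split by Lemma \ref{l-plane}. On the line $\{\ell_i=0\}$, the poles of one sign lie on $C$ and the poles of the other sign lie close to $o$. So (S3) applies.
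\item For the pair $(\cL,\Lambda)$, on each line all residues but one have the same sign. So (S3) applies again.
\end{itemize}
Each of the four triples is obtained from one of these pairs by replacing one tower with two towers on twin flags. Their weights are non-zero and add up to the old weight. The other tower may be moved to its twin, which is a small perturbation. By (\ref{e-twin}), on every curve in question this replaces some poles with pairs of close real poles. By (S2), the differential remains split for small $\theta$.

After division by $a$, the actual differential tends to the one just considered as $d\to\infty$. The extra flags add real poles with residues $O(1/a)$. By (S1), it is split for large $d$.
\proofend

\subsection{Contribution of the main system}\label{sec-main}

\begin{lemma}\label{l-main}
There is a constant $A_0$, independent of $\eps$, with the following property. For large $d$, each terminal system $\cS$ of $\cM$ whose only vertical equation defines $C$ or $C^*$ satisfies $\delta(\cS)\le A_0\eps K$.
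\end{lemma}

{\bf Proof.} We treat $C$; the case of $C^*$ is the same. Write
$$\log|\varphi_\cS|=a\,\phi\circ\pi+\psi\ ,$$
where $\phi$ comes from the two poles belonging to $\cC$ and $\cC^*$. The function $\psi$ collects the other poles, and runs through a finite set as $d$ varies. By (\ref{e-twin}), $\phi$ is the logarithm of the absolute value of a real fractional linear function of $f/\lambda$. So its critical points on $C$ are those of $f/\lambda$.

\smallskip
{\it Step 1.} We compute $e(\cS)$. Let $\Theta$ be the product of $c(\Omega_{\widetilde X})$ and the factors of $e(\cS)$ that come from $\xi$ and from the horizontal sections. The vertical part of $\cS$ consists of an equation of degree $K$, two poles of degree $K$ and two linear poles. Since $\zeta^3=0$,
$$e(\cS)=\int\frac{\Theta\cdot K\zeta}{(1-K\zeta)^3(1-\zeta)^2}=K\int\frac{\Theta\,\zeta}{(1-\zeta)^3}+\big(3K(K-1)+2K\big)e_0\ ,$$
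where $e_0=\int\Theta\zeta^2$. As in Lemma \ref{l-easy}(ii), on each fiber over $U$ the horizontal part of $\cS$, together with $\xi$, has $e_0$ real non-degenerate critical points.

In the remaining integral, substitute $\frac1{1-h}=1+\frac h{1-h}$ for $\xi$ and for each horizontal pole. The terms supported on $E$ vanish, because $c(\Omega_E)=(1-\zeta)^3$ and the horizontal classes are trivial on $E$. The terms with three or more horizontal equations vanish for dimension reasons. By (\ref{e-port}),
\begin{equation}\label{e-count}
e(\cS)=K\sum_Z\deg D_Z+\big(3K(K-1)+2K\big)e_0\ .
\end{equation}
Here $Z$ runs over the strata defined by the horizontal equations of $\cS$ together with a subset of its horizontal poles.

\smallskip
{\it Step 2.} We find real critical points of three kinds for large $a$.

(a) Let $q\in U$ be a critical point of $\phi$ on $C$. The fiber over $q$ is a Morse--Bott critical manifold of $\phi\circ\pi$. The $e_0$ critical points of $\psi$ on it give $e_0$ real non-degenerate critical points of $\phi\circ\pi+\psi/a$. There are at least $3K(K-1)-\eps K$ such points $q$.

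(b) The two linear poles have $2K$ zeros on $C$, all in $U$. Near one of them take a coordinate $y$ on $C$, and substitute $y=y'/a$. Up to a constant, our function tends to
$$\phi'(0)\,y'+c\log|y'|+\psi_0\ .$$
Here $c\ne0$ is the weight of the linear pole, $\phi'(0)\ne0$, and $\psi_0$ is the restriction of the rest of $\psi$ to the fiber. This gives $e_0$ real non-degenerate critical points for each of the $2K$ zeros.

(c) Let $Z$ be a stratum in (\ref{e-count}). Let $q$ be a real transversal point of $C\cap D_Z$ that is not critical for $\phi$. Since $D\cap U=\emptyset$, there are at least $K\deg D_Z-2\eps K$ such points, and no vertical pole vanishes at them.

The curve $C$ was chosen to avoid finitely many special points of $D$. So $q$ has a unique preimage $z\in\Gamma_Z$, which is real. If $\dim Z\ge2$, then $z$ is a fold point of $\pi|_Z$. It lies neither on $E$, nor on $\Gamma_{Z'}$ for a larger stratum $Z'$, nor on the zero set of any further horizontal section. In particular, $z$ is a non-degenerate critical point of $\phi\circ\pi$ on $Z\cap\pi^{-1}(C)$.

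On the manifold defined by the equations of $\cS$, take coordinates $(u,y)$ centered at $z$, where the $u_i$ are the poles that vanish on $Z$. Let $c_i$ be their weights. Since $z$ is not critical on a larger stratum, $\partial(\phi\circ\pi)/\partial u_i\ne0$ at $z$. The critical point equations are
$$u_i\frac{\partial(\phi\circ\pi)}{\partial u_i}+\frac{c_i+O(u_i)}a=0,\qquad\frac{\partial(\phi\circ\pi)}{\partial y}+O(1/a)=0\ .$$
At $1/a=0$ they have the non-degenerate solution $z$. So for large $a$ they have a real non-degenerate solution near $z$, with all $u_i\ne0$.

The points found in (a)--(c) are distinct. Comparing with (\ref{e-count}), we get $\delta(\cS)\le(e_0+2\sigma)\eps K$, where $\sigma$ is the number of strata. Neither $e_0$ nor $\sigma$ depends on $\eps$.
\proofend

{\bf Proof of Theorem \ref{t-three}.} The system $\cM$ involves eight flags, so the number of its terminal systems is bounded by an absolute constant. They are of three kinds.
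\begin{itemize}
\item Those with no equation from $\cC$ or $\cC^*$ have multiplicity and defect bounded independently of $d$.
\item Those with such an equation and at least one more vertical equation have defect at most $0$, by Lemma \ref{l-easy}(ii).
\item The rest are covered by Lemma \ref{l-main}. By Lemma \ref{l-tower}, their multiplicities are at most $36N^2a\le36N^2d/K$. Here we disregard systems with more than three equations.
\end{itemize}
Together with (\ref{e-total}) and Lemma \ref{l-layer}, this gives
$$\limsup_{d\to\infty}\frac{N_\C(d)-N_\R(d)}d\le A_1\eps$$
in each residue class of $d$ modulo $\kappa$, with $A_1$ independent of $\eps$. Since $\eps>0$ is arbitrary, the theorem follows.
\proofend

\section{Pencils with only real singular members}\label{sec-exact}
For some varieties, including varieties of general type in every dimension, the construction has no loss.

\begin{theorem}\label{t-exact}
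Let $X$ be a product of real projective spaces and of smooth geometrically connected real projective curves with real points. Let $L$ be an exterior product of ample line bundles on the factors. Then $N_\R(d)=N_\C(d)$ for all large $d$.
\end{theorem}

{\bf Proof.} We build $F$ and $G$ as towers, each on one flag from each factor. On a projective space, take two general linear flags, with the required degree as exponent. On a curve, take the function of Corollary \ref{c-curve} in the required class. Let $R,R',R''$ define three of its fibers consisting of distinct real points. Take the flags $(R,R'',\dots,R'')$ and $(R',R'',\dots,R'')$, with exponent $1$.

A terminal system is a product of systems on the factors, and both $e$ and $r$ are multiplicative. On each factor either $e=0$ or $r=e$. For curves this holds by construction, and for projective spaces by the computation in Lemma \ref{l-easy}(i). Hence $\delta((F,1)+(G,-1))\le0$.
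\proofend

For a general three-fold, our construction loses real points in two places. The terminal systems of bounded multiplicity are not controlled. In addition, the singular points of $D$ and the ovals of $C_\circ$ cause the exceptions in Lemma \ref{l-plane}. We do not know whether these losses can be avoided.

\begin{problem}
Does $N_\R(d)=N_\C(d)$ hold for all large $d$, for every ample real line bundle on every connected real projective manifold with a real point?
\end{problem}

\end{document}
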